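\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tm}{\mathbb T}
\newcommand{\T}{\mathbf T}
\newcommand{\mA}{\mathcal A}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\mB}{\mathcal B}
\newcommand{\mD}{\mathcal D}
\newcommand{\mN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\mathrm{h_{pol}}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pte}{Property}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{A polynomial entropy gap on tori of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

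\begin{small}
\noindent\textbf{Abstract.}
The geodesic flow of a flat $d$-torus has polynomial entropy $d-1$, the least possible value.
We prove that the entropy is at least $d$ as soon as one Aubry set is a proper subset of the torus
which is one-dimensional or locally connected by rectifiable curves. This bound is sharp.
It holds for all non-flat metrics which depend on at most three coordinates.
For an arbitrary metric of entropy less than $d$, minimal geodesics foliate the torus for all
directions outside of a set of codimension larger than one.

\medskip
\noindent\textbf{R\'esum\'e.}
L'entropie polynomiale d'un tore plat de dimension $d$ vaut $d-1$.
Nous d\'emontrons qu'elle vaut au moins $d$ d\`es qu'un ensemble d'Aubry, distinct du tore, est de dimension un
ou localement connexe par arcs rectifiables. Cette borne optimale s'applique \`a toute m\'etrique non plate
d\'ependant d'au plus trois coordonn\'ees.

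\tableofcontents
\end{small}

\section{Introduction}

On a torus, the topological entropy does not single out the flat metrics, since it vanishes for many others.
The polynomial entropy $\hp$ of Marco \cite{Mar} is a better candidate.
Labrousse proved in \cite{La} that the geodesic flow of each metric $g$ on $\Tm^d$, restricted to the unit bundle,
satisfies $\hp(g)\geq d-1$, and that equality holds for flat metrics.
In dimension two, after the local result of \cite{Lb}, Bernard and Labrousse \cite{BL} showed that all other metrics
satisfy $\hp(g)\geq 2$, a value which is attained by tori of revolution \cite{LM}.
This raises the question whether $\hp(g)\geq d$ for the non-flat metrics on $\Tm^d$.

The proof in \cite{BL} rests on the cyclic order of minimal geodesics, which has no analogue when $d\geq3$.
There is also a quantitative difficulty. Heteroclinic orbits produce about $T^2$ distinguishable orbits
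of length $T$, and this no longer exceeds the $T^{d-1}$ orbits of a flat torus.
We obtain here the exponent $d$ by another mechanism.

The Aubry sets of $g$ are compact subsets of the torus made of minimal geodesics, one for each ray of cohomology classes.
Let us say that a closed set $Z\subset\Tm^d$, with lift $\widetilde Z\subset \R^d$, is \emph{regular} if each point of $\widetilde Z$
can be joined to all nearby points of $\widetilde Z$ by rectifiable curves contained in $\widetilde Z$.
We say that $Z$ is \emph{tame} if it is regular or has topological dimension one.
Finite unions of closed submanifolds, subanalytic sets and laminations with Cantor transversals are tame, as is the torus itself.

\begin{thm}\label{tame}
Let $g$ be a smooth metric on $\Tm^d$, $d\geq 2$. If one Aubry set of $g$ is tame and different from $\Tm^d$, then $\hp(g)\geq d$.
If all Aubry sets are tame and $\hp(g)<d$, then $g$ is flat and $\hp(g)=d-1$.
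\end{thm}

No integrability or hyperbolicity is assumed. For instance, the first statement applies to each warped product
$g'+f^2d\theta^2$, where $g'$ is any metric on $\Tm^{d-1}$ and $f>0$ is analytic and not constant, because
$\{f=\min f\}\times\Tm$ is an Aubry set. In the following case, nothing has to be known about the Aubry sets.

\begin{thm}\label{three}
Let $g$ be a smooth metric on $\Tm^d$, $d\geq3$, whose coefficients depend on at most three of the coordinates.
If $\hp(g)<d$, then $g$ is flat.
\end{thm}

The value $d$ is optimal in both statements, see Remark \ref{sharp}.
For a general metric, let $\mB\subset S^{d-1}$ be the set of homological directions which are dual to a class whose Aubry set is not the whole torus.

\begin{thm}\label{dimgeo}
For each smooth non-flat metric on $\Tm^d$, the set $\mB$ is not empty, and its Hausdorff dimension satisfies
$\dim_H\mB\leq \hp(g)-2$.
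\end{thm}

For $d=2$ this gives the theorem of \cite{BL} again.
We do not settle the question for all metrics when $d\geq4$. Our results show that, in a counterexample,
\emph{every} proper Aubry set would fail to be tame, and $\mB$ would have codimension larger than one.

Here is the idea behind Theorem \ref{tame}. We take the shortest closed geodesics in about $T^{d-1}$ homology classes of size $T$,
chosen so that these geodesics rarely leave a neighborhood of the Aubry set, and we start each of them at $T$ different times.
If two of the resulting orbits stay close, they span a thin two-dimensional torus.
Integrating on this torus a closed $2$-form which vanishes near the Aubry set, we obtain an exceptionally good
rational approximation of the direction of the geodesic. Most directions have few such approximations,
so that our $T^d$ orbits are distinguishable, up to logarithmic factors.

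Section \ref{secentro} fixes the notation for the entropy. In Section \ref{sectonelli} we state the corresponding results for
Tonelli Hamiltonians, Theorems \ref{dimton} and \ref{mainton}, and deduce the theorems above with the help of the theorem of
Burago and Ivanov \cite{BI}. The analysis of faces in that section uses ideas of Massart \cite{Mas03,Mas09}, Bernard \cite{Be10},
and Fathi, Figalli and Rifford \cite{FFR}. The orbits are counted in Section \ref{secproof}.

\section{The polynomial entropy}\label{secentro}

Let $\phi$ be a continuous flow on a compact metric space $(X,\mathrm{dist})$. For $T>0$ we set
$$
d_T(x,y)=\max_{0\leq t\leq T}\mathrm{dist}(\phi^t(x),\phi^t(y)),
$$
and we write $G_T(\eps)$ for the least number of $d_T$-balls of radius $\eps$ needed to cover $X$.

\begin{Def}[\cite{Mar}]
The \emph{polynomial entropy} of $\phi$ is
$$
\hp(\phi)=\lim_{\eps\to0}\limsup_{T\to\infty}\frac{\log G_T(\eps)}{\log T}.
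$$
\end{Def}

This number is invariant under topological conjugacy. All our lower bounds come from the following observation.

\begin{pte}\label{count}
Consider a family of points of $X$ indexed by a set of cardinal $P$.
If each subfamily of $d_T$-diameter at most $\eps$ has at most $M$ indices, then $G_T(\eps/2)\geq P/M$.
\end{pte}

For us, $X$ will be an energy level over $\T=\R^d/\Z^d$, with a distance which dominates the flat distance between the projections.
If $d_T(x,y)\leq\eps<1/4$, and if $\gamma,\gamma':\R\to\R^d$ lift the projected orbits of $x$ and $y$, then by continuity there is a single
$w\in\Z^d$ such that
\begin{equation}\label{lift}
|\gamma(t)-\gamma'(t)-w|\leq\eps\quad\text{for all }t\in[0,T].
\end{equation}

\begin{rem}\label{sharp}
Let $g_0$ be a metric of revolution on $\Tm^2$ with $\hp(g_0)=2$, see \cite{LM}, and let $g$ be its product with a flat $\Tm^{d-2}$.
A unit geodesic of $g$ has the form $(\gamma_0(rt),y+tp)$, where $\gamma_0$ is a unit geodesic of $g_0$ and $(r,p)\in S^{d-2}$, $r\geq0$.
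Covering this sphere by balls of radius $\eps/T$, we get $G^g_T(C\eps)\leq C_\eps T^{d-2}G^{g_0}_T(\eps)$.
Thus $\hp(g)\leq d$, and equality holds by Theorem \ref{three}.
\end{rem}

\section{Tonelli Hamiltonians}\label{sectonelli}

\subsection{Subsolutions and Aubry sets}

Let $H:\T\times\R^d\to\R$ be a $C^2$ Hamiltonian, superlinear in $p$, with $\partial^2_pH$ positive definite.
Let $\alpha$ be its Mather function on $H^1(\T,\R)=\R^d$. We fix $e>\min\alpha$, and denote by $\hp(H,e)$ the polynomial entropy of the flow
on $\{H=e\}$. After a translation in the fibers by a smooth closed form, we may and do assume that $H(q,0)<e$ for all $q$.
For a Riemannian metric we take $H=|p|_g^2/2$ and $e=1/2$.
The letter $C$ stands for positive constants which may change from line to line.

By an \emph{orbit} we mean an orbit of energy $e$, or the lift to $\R^d$ of its projection.
The speed of these curves is bounded and bounded away from zero. We measure lengths with the Finsler metric
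$$
F(q,v)=\max\{p\cdot v:\ H(q,p)\leq e\},
$$
and denote by $D(x,y)$ the associated non-symmetric distance on $\R^d$.
By the principle of Maupertuis, two points $x\neq y$ are joined by a piece of orbit of length $D(x,y)$, which we call a \emph{minimizing segment}.
Its duration lies between $|y-x|/C$ and $C|y-x|$.

The set $A=\{\alpha\leq e\}$ is compact and convex, and $0$ is an interior point. For $h\in\R^d$ and $c\in\partial A$ we set
$$
\sigma(h)=\max_{c'\in A}c'\cdot h,\qquad N(c)=\{h:\ c\cdot h=\sigma(h)\}.
$$
Classically, $\sigma(h)=\lim_{n\to\infty} D(0,nh)/n$ is the stable norm.
A \emph{$c$-subsolution} is a Lipschitz function $u:\R^d\to\R$ such that $u(q)-c\cdot q$ is periodic and $H(q,du)\leq e$ almost everywhere.
Such functions exist if and only if $c\in A$, and they satisfy $u(y)-u(x)\leq D(x,y)$.
We say that $u$ \emph{calibrates} an orbit if its increase along each piece of this orbit is the length of the piece.

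For $c\in\partial A$, let $\mA^*(c)\subset\{H=e\}$ be the Aubry set, which is compact, invariant and not empty.
Let $\mA(c)\subset\T$ be its projection and $\tA(c)\subset\R^d$ the lift of this projection.
We use the following standard facts, see \cite{FS,Be07} for the first one and \cite{Fa,CDI,Be10,Mat91} for the others.

\begin{pte}\label{wk}
Let $c\in\partial A$.
\begin{enumerate}
\item There is a $C^{1}$ $c$-subsolution $u_c$ such that $H(q,du_c(q))<e$ outside of $\tA(c)$.
\item Each $c$-subsolution calibrates the orbits of $\mA^*(c)$. If a subsolution $u$, of any class, calibrates the orbit of $(x,p)$, then
$|u(y)-u(x)-p\cdot(y-x)|\leq C|y-x|^2$ for all $y$.
\item The restriction of the time-one map to $\mA^*(c)$ is chain recurrent.
\item The cone $N(c)$ consists of the non-negative multiples of the rotation vectors of the invariant probability measures on $\mA^*(c)$.
\end{enumerate}
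\end{pte}

The next lemma is the bounded distance theorem of Burago \cite{Bu}. We recall his argument, to make clear that it does not need reversibility.

\begin{lem}\label{burago}
There is a constant $C$ such that $D(x,y)\leq\sigma(y-x)+C$ for all $x,y\in\R^d$.
\end{lem}

\begin{proof}
Take a minimizing segment from $0$ to $2h$. By the Hobby--Rice theorem \cite{HR}, it can be cut into at most $d+1$ arcs, distributed in two families
which both have total displacement $h$. Suitable translates of the arcs of one family form a path from $0$ to $h$.
We round the translation vectors to integer vectors and fill the gaps with short segments.
This gives $2D(0,h)\leq D(0,2h)+C$, and by iteration $D(0,h)\leq C+\sigma(h)$. The general case follows by periodicity.
\end{proof}

\subsection{The main statements in the Tonelli case}

Let $\mB$ be the set of unit vectors which belong to $N(c)$ for some $c\in\partial A$ with $\mA(c)\neq\T$.

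\begin{thm}\label{dimton}
If $\mB$ is not empty, then $\hp(H,e)\geq 2+\dim_H\mB$.
\end{thm}

For $c\in\partial A$, the direction of the smallest face of $A$ containing $c$ is the vector space
$$
E(c)=\{\eta:\ c\pm t\eta\in A\text{ for small }t\}.
$$
It annihilates $N(c)$. We call it \emph{rational} if it is spanned by integer classes.

Let $\mD(c)$ be the set of real multiples of the differences $u-v$, where $u$ is a $(c+\eta)$-subsolution and $v$ is a $(c-\eta)$-subsolution for some $\eta$.
For each $\eta\in E(c)$ there exists $f_\eta\in\mD(c)$ such that $f_\eta(q)-\eta\cdot q$ is periodic.
Since $(u+v)/2$ calibrates the orbits of $\mA^*(c)$, so do $u$ and $v$. Each $f\in\mD(c)$ therefore satisfies
\begin{equation}\label{quad}
|f(y)-f(x)|\leq C|y-x|^2\quad\text{for }x\in\tA(c),\ y\in\R^d.
\end{equation}
In particular, $f$ is constant along the rectifiable curves contained in $\tA(c)$.

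\begin{Def}
The class $c\in\partial A$ has the \emph{Sard property} if $f(\tA(c))$ has Lebesgue measure zero for each $f\in\mD(c)$.
\end{Def}

This is a version on the universal cover of the Mather disconnectedness condition of \cite{FFR}.

\begin{thm}\label{mainton}
Let $c\in\partial A$ be such that $\mA(c)\neq\T$. Then $\hp(H,e)\geq d$ in each of the following cases:
\begin{enumerate}
\item\label{case1} Each class of $H^2(\T,\R)$ vanishes on a neighborhood of $\mA(c)$.
\item\label{case2} The class $c$ has the Sard property and $\dim E(c)\leq1$.
\item\label{case3} The class $c$ has the Sard property and $E(c)$ is rational.
\end{enumerate}
\end{thm}

The examples of finite smoothness in \cite{Mat04} and \cite{BIK} indicate that neither the Sard property nor the rationality of the faces
should be expected to hold automatically.
Theorems \ref{dimton} and \ref{mainton} are proved in Section \ref{secproof}. They are linked to flatness by the following fact.

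\begin{prop}\label{full}
If $\mA(c)=\T$ for all $c\in\partial A$, then the sets $\mA^*(c)$ cover the energy level.
In the case of a smooth Riemannian metric, this metric is flat.
\end{prop}

\begin{proof}
Fix $q$. By Property \ref{wk}, all $c$-subsolutions have the same differential $p(c)$ at $q$, and $(q,p(c))\in\mA^*(c)$.
If $c_n\to c$ and $p(c_n)\to p$, then the orbit of $(q,p)$ is calibrated by a limit of the functions $u_{c_n}-u_{c_n}(q)$, hence $p=p(c)$.
The map $c\mapsto p(c)$ is thus continuous.

Let $\gamma_c$ be the orbit of $(q,p(c))$. Since it is minimizing, the maps $c\mapsto(\gamma_c(t)-q)/t$ take values in $\R^d\setminus\{0\}$, and they
form a homotopy starting at $c\mapsto\dot\gamma_c(0)$. The number $c\cdot(\gamma_c(t)-q)$ differs from the length of $\gamma_c|_{[0,t]}$ by a
uniformly bounded amount, so it is positive for large $t$. Our maps are therefore homotopic to the inclusion of $\partial A$ in $\R^d\setminus\{0\}$,
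and $\dot\gamma_c(0)$ takes all directions. A point of the energy level above $q$ is determined by the direction of its velocity, which proves the first claim.
All orbits are then minimizing in $\R^d$, and there are no conjugate points. A Riemannian torus without conjugate points is flat by \cite{BI}.
\end{proof}

\subsection{Faces of the balls of $\alpha$ and their normals}

The first lemma is essentially contained in \cite{Be10} and \cite{FFR}.

\begin{lem}\label{usc}
If $c$ has the Sard property, then each neighborhood of $\mA(c)$ contains $\mA(c')$ for all $c'\in\partial A$ close to $c$.
\end{lem}

\begin{proof}
Otherwise there are classes $c_n\to c$ such that $\mA^*(c_n)$ converges in the Hausdorff sense to a set $Y$ containing a point $y$
which does not project in $\mA(c)$. The time-one map $\phi^1$ is chain recurrent on $Y$.
We may assume that $u_{c_n}-u_{c_n}(0)$ converges to a $c$-subsolution $u$, which calibrates the orbits of $Y$.
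The function $f=u-u_c\in\mD(c)$ is periodic, and we view it as a function on $Y$.
Its derivative along the orbits of $Y$ is $F(q,\dot q)-du_c\cdot\dot q$. This is non-negative, and positive when $q\notin\mA(c)$.

By the Sard property we can choose $r\notin f(\mA(c))$ with $f(y)<r<f(\phi^1(y))$.
Then $\phi^1$ sends both $y$ and $Y\cap\{f\geq r\}$ into a compact subset of $\{f>r\}$.
No sufficiently fine pseudo-orbit in $Y$ can go from $y$ back to $y$, a contradiction.
\end{proof}

For an open set $U\subset\T$, let $W(U)$ be the kernel of the restriction $H^1(\T,\R)\to H^1(U,\R)$.
It is the annihilator of the image of $H_1(U,\Z)$, hence it is rational.
Note that a class of any degree which vanishes on $U$ is represented by a closed form which is zero near any given compact subset of $U$:
one subtracts the differential of a truncated primitive. The next lemma follows Massart \cite{Mas03,Mas09}.

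\begin{lem}\label{massart}
If $\mA(c)\subset U$, then $W(U)\subset E(c)$. If $c$ has the Sard property and $E(c)$ is rational, then $W(U)=E(c)$ for all small neighborhoods $U$ of $\mA(c)$.
\end{lem}

\begin{proof}
Represent $\eta\in W(U)$ by a closed form $\theta$ which is zero near $\mA(c)$. We have $H(q,du_c+t\theta)\leq e$ for small $|t|$, hence $\eta\in E(c)$.
Conversely, if $\eta\in E(c)$ is an integer class, then $f_\eta$ induces a map $\T\to\R/\Z$ of class $\eta$.
By the Sard property, this map omits a value on $\mA(c)$, hence on a neighborhood $U$. It follows that $\eta\in W(U)$.
\end{proof}

We denote by $\mN(U)$ the union of the cones $N(c')$ over the classes $c'\in\partial A$ such that $\mA(c')\subset U$.

\begin{prop}\label{normals}
Assume that $c$ has the Sard property, and let $U$ be an open neighborhood of $\mA(c)$. Then $\dim_H\mN(U)\geq d-\dim E(c)$.
If $E(c)$ is rational, then $\mN(U)$ contains a non-empty open subset of the annihilator $E(c)^\perp$.
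\end{prop}

\begin{proof}
By Lemma \ref{usc}, there is a small open ball $O$ centered at $c$ such that $\mA(c')\subset U$ for $c'\in O\cap\partial A$.
Since $c\notin E(c)$, we can choose a linear complement $P$ of $E(c)$ containing $c$.
Then $c$ is an extreme point of $A\cap P$, so it is not in the convex hull of the compact set $(A\cap P)\setminus O$.
There is thus a non-empty open set of non-zero linear forms $\lambda$ on $P$ whose maximum on $A\cap P$ is attained at a point $c'\in O$.
Since $P$ meets the interior of $A$, the Hahn--Banach theorem extends each such $\lambda$ to an element of $N(c')$.
The image of $\bigcup_{c'\in O\cap\partial A}N(c')$ under the restriction map $\R^d\to P^*$ has therefore non-empty interior. This proves the first claim.

If $E(c)$ is rational, we first shrink $U$ so that $W(U)=E(c)$. For $c'\in O\cap\partial A$, Lemma \ref{massart} gives $E(c)\subset E(c')$, hence
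$N(c')\subset E(c)^\perp$. The second claim follows, because the restriction $E(c)^\perp\to P^*$ is an isomorphism.
\end{proof}

\subsection{The Riemannian case}

Theorem \ref{dimgeo} follows from Proposition \ref{full} and Theorem \ref{dimton}. We now deduce the two other results from Theorem \ref{mainton}.

\begin{proof}[Proof of Theorem \ref{tame}]
In view of Proposition \ref{full}, it is enough to prove the first statement. Let $\mA(c)\neq\T$ be tame.
If it has dimension one, its second \v Cech cohomology group is zero. This group is the direct limit of the groups $H^2(U,\R)$ over the
neighborhoods $U$ of $\mA(c)$, so we are in case \ref{case1}.

If $\mA(c)$ is regular, each $f\in\mD(c)$ is locally constant on $\tA(c)$, by (\ref{quad}). This implies the Sard property.
Let $\eta\in E(c)$. By compactness of $\mA(c)$, there is $\delta>0$ such that $f_\eta(x)=f_\eta(y)$ whenever $x,y\in\tA(c)$ and $|x-y|<2\delta$.
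The restriction of $f_\eta$ to $\tA(c)$ thus extends to a locally constant function $\hat f$ on the $\delta$-neighborhood of $\tA(c)$.
The periodic function $\eta\cdot q-\hat f(q)$ is a primitive of $\eta$ near $\mA(c)$.
With Lemma \ref{massart}, this shows that $E(c)=W(U)$ for small $U$. This space is rational, and we are in case \ref{case3}.
\end{proof}

For Theorem \ref{three} we need two versions of the theorem of Sard.
\begin{enumerate}
\item[(S1)] If $Z\subset\R^2$ is closed and $|f(x)-f(y)|\leq C|x-y|^2$ for $x,y\in Z$, then $f(Z)$ has measure zero.
\item[(S2)] If $V\geq0$ is a smooth periodic function on $\R^3$, and if $f$ is Lipschitz with $|df|^2\leq V$ almost everywhere, then $f(\{V=0\})$ has measure zero.
\end{enumerate}
The first one follows from Whitney's extension theorem and the $C^{1,1}$ Sard theorem of \cite{Ba}.
For periodic $f$, the second one follows from the fact that the Mather quotient of the smooth mechanical Hamiltonian $|p|^2-V$ has zero
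one-dimensional Hausdorff measure, see \cite{FFR}. In general, apply this to $\chi f$ and $2V+C|d\chi|^2$, where $\chi$ is a cut-off function with small support.

\begin{proof}[Proof of Theorem \ref{three}]
Write $q=(x,y)\in\R^3\times\R^{d-3}$, where $H$ does not depend on $y$.

We first prove that each class $c=(c_x,c_y)\in\partial A$ has the Sard property.
The set $\tA(c)$ is invariant under the translations in $y$, so it has the form $Z\times\R^{d-3}$.
Let $f=u-v$, where $u$ and $v$ are subsolutions of classes $c\pm\eta$.
By (\ref{quad}), $f$ does not depend on $y$ on $\tA(c)$. It follows that $\eta_y=0$, that is
\begin{equation}\label{basic}
E(c)\subset\R^3\times\{0\}.
\end{equation}
Averaging the periodic parts of $u$ and $v$ in $y$ does not change $f$ on $\tA(c)$. We can thus assume that $\partial_yu=\partial_yv=c_y$, and that $f=f(x)$.
The function $V(x)=e-\min_{\xi}H(x,\xi,c_y)$ is smooth and non-negative, and $|df|^2\leq CV$ by the uniform convexity of $H$.
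Now $f$ is constant along each orbit of $\mA^*(c)$, and $p_y=c_y$ on such an orbit. If $x$ is constant along the orbit, then $V(x)=0$.
If not, its projection meets one of the countably many planes $\{x_i=r\}$, $r\in\mathbb Q$. By (S1) and (S2), $f(Z)$ has measure zero.

Assume that $g$ is not flat. By Proposition \ref{full}, there is a class $c$ with $\mA(c)\neq\T$.
If $\dim E(c)\neq2$, then (\ref{basic}) shows that we are in case \ref{case2} or \ref{case3} of Theorem \ref{mainton}.
If $\dim E(c)=2$, we choose a neighborhood $U\neq\T$ of $\mA(c)$. By Proposition \ref{normals}, $\mN(U)$ is not contained in $\{0\}\times\R^{d-3}$.
After permuting $x_1,x_2,x_3$, we find a class $c'$ with $\mA(c')\neq\T$ and a vector $h\in N(c')$ with $h_1\neq0$.

Either $\dim E(c')\leq1$, and we are in case \ref{case2}, or $E(c')$ is spanned by the classes $\eta_i=dx_i-\omega_idx_1$, where $\omega_i=h_i/h_1$ and $i=2,3$.
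It remains to prove that the numbers $\omega_i$ are then rational, so that case \ref{case3} applies.
By the last item of Property \ref{wk}, the coordinate $x_1$ is unbounded on some orbit of $\mA^*(c')$, so it takes all the integer values $n$ of a half line.
We bring the corresponding points of the orbit into $\{0\}\times[0,1]^{d-1}$ by integer translations.
The values of $f_{\eta_i}$ at the translated points are congruent modulo one to $r+n\omega_i$, where $r$ is the constant value of $f_{\eta_i}$ on the orbit.
If $\omega_i$ were irrational, the compact set $f_{\eta_i}(\tA(c')\cap[0,1]^d)$ would project onto $\R/\Z$, in contradiction with the Sard property.
\end{proof}

\section{Lower bounds for the polynomial entropy}\label{secproof}

We prove Theorems \ref{dimton} and \ref{mainton}. Given an open set $U\subset\T$ and an integer $J\geq1$, let $K(U,J)$ be the set of vectors $h\in\R^d$ such that
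each minimizing segment $\gamma:[0,\ell]\to\R^d$ satisfies
\begin{equation}\label{outside}
\mathrm{Leb}\{t\in[0,\ell]:\ \gamma(t)\notin U\}\leq J\big(1+|\gamma(\ell)-\gamma(0)-\lambda h|\big)\quad\text{for all }\lambda\geq0.
\end{equation}
Here $U$ is identified with its lift. The set $K(U,J)$ is a closed cone.

\begin{lem}\label{cone}
We have $\mN(U)\subset\bigcup_JK(U,J)$.
\end{lem}

\begin{proof}
Let $\mA(c)\subset U$ and $h\in N(c)$. Along orbits, the quantity $F(q,\dot q)-du_c\cdot\dot q$ is non-negative,
and it is larger than some $\kappa>0$ when $q\notin U$.
Let $\gamma$ be a minimizing segment from $x$ to $x+z$. Integrating, and using Lemma \ref{burago}, we get
$$
\kappa\,\mathrm{Leb}\{t:\gamma(t)\notin U\}\leq D(x,x+z)-u_c(x+z)+u_c(x)\leq\sigma(z)-c\cdot z+C.
$$
The function $z\mapsto\sigma(z)-c\cdot z$ is Lipschitz and vanishes at $\lambda h$, which gives (\ref{outside}).
\end{proof}

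\subsection{Segments with both ends far from the Aubry set}

As in \cite{Mar} and \cite{BL}, a factor $T^2$ comes from the times at which an orbit approaches and leaves the Aubry set.

\begin{proof}[Proof of Theorem \ref{dimton}]
By Lemma \ref{cone}, $\mB$ is covered by countably many non-empty sets $S=K(U,J)\cap S^{d-1}$, where $U$ is disjoint from a ball $B(x_0,2\eps)$ with $\eps<1/4$.
We fix one of them and prove that $\hp(H,e)\geq2+\dim_HS$.

Let $n$ be a large integer, and let $M_n$ be the maximal cardinal of a $1/n$-separated subset of $S$.
The points $\lambda h$, with $h$ in this subset and $\lambda\in\{n,\dots,2n\}$, are $1$-separated.
Rounding them, we obtain a set $Z_n\subset\Z^d$ with at least $nM_n/C$ elements.
For $z\in Z_n$, let $\gamma_z:[0,\ell_z]\to\R^d$ be a minimizing segment from $x_0$ to $x_0+z$, which we extend to a complete orbit.
We have $n/C\leq\ell_z\leq T:=Cn$.

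By (\ref{outside}), each of these segments spends a time at most $C$ outside of $U$. The speed is bounded, so
\begin{equation}\label{visits}
\#\{\lfloor t\rfloor:\ t\in[0,\ell_z],\ \mathrm{dist}(\gamma_z(t),x_0+\Z^d)\leq\eps\}\leq C.
\end{equation}
We consider the orbits $t\mapsto\gamma_z(s+t)$ on the time interval $[-T,T]$, indexed by the pairs $(z,s)$ with $z\in Z_n$ and $s\in\Z\cap[0,\ell_z]$.
There are at least $n^2M_n/C$ pairs. Let $Y$ be a set of pairs whose orbits stay within distance $\eps$ of each other on $[-T,T]$.

Choose $(z,s)\in Y$ with $s$ maximal. For each $(z',s')\in Y$, the time $s-s'$ belongs to $[0,\ell_z]$, and $\gamma_z(s-s')$ is $\eps$-close to $x_0+\Z^d$.
By (\ref{visits}), $s'$ takes at most $C$ values on $Y$. Choosing instead a pair with $\ell_z-s$ maximal, we see that $\lfloor\ell_{z'}-s'\rfloor$ takes at most $C$ values.
Finally, by (\ref{lift}), $z'$ is $2\eps$-close to the displacement of any fixed orbit of $Y$ between the times $-s'$ and $\ell_{z'}-s'$.
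We conclude that $\#Y\leq C$.

Property \ref{count} gives $G_{2T}(\eps/2)\geq n^2M_n/C$. The result follows, since the upper box dimension $\limsup\log M_n/\log n$ is at least $\dim_HS$.
\end{proof}

\subsection{Closed orbits and their almost periods}

When the face of $c$ has dimension $k\geq2$, the previous argument only provides the exponent $d+1-k$. The following estimate recovers the missing orbits.
We write $\R^d=\R\times\R^k\times\R^{d-1-k}$, with coordinates $q_0,\dots,q_{d-1}$.

\begin{prop}\label{closed}
Let $2\leq k\leq d-1$, let $\omega\in\R^k$, and let $B$ be an open ball in $\R^{d-1-k}$ (a point if $k=d-1$). Assume that, for some $U$ and $J$,
\begin{itemize}
\item $(1,\omega,b)\in K(U,J)$ for each $b\in B$,
\item for $1\leq i\leq k$, the class of $dq_0\wedge dq_i$ contains a smooth closed form $\Omega_i$ which is zero on a neighborhood of $\overline U$.
\end{itemize}
Then $G_T(\eps)\geq T^d/(C\log^3T)$ for some $\eps>0$ and all large $T$. In particular, $\hp(H,e)\geq d$.
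\end{prop}

\begin{proof}[Proof of Theorem \ref{mainton}]
For $d=2$ the statement follows from Theorem \ref{dimton}, so we assume $d\geq3$. Let $U\neq\T$ be a small neighborhood of $\mA(c)$.

In case \ref{case1}, we choose a non-zero $h\in N(c)$. Up to scaling, and up to the order and signs of the coordinates, we have $h=(1,\omega)$.
By Lemma \ref{cone}, Proposition \ref{closed} applies with $k=d-1$.

In case \ref{case2}, the cone $\mN(U)$ has dimension at least $d-1$ by Proposition \ref{normals}.
Its unit vectors belong to $\mB$, hence $\dim_H\mB\geq d-2$, and Theorem \ref{dimton} applies.

In case \ref{case3}, we may thus assume that $k=\dim E(c)\geq2$. After a change of basis of $\Z^d$, the space $E(c)$ is spanned by $dq_1,\dots,dq_k$.
By Lemma \ref{massart}, for $U$ small enough these classes contain closed forms $\theta_i$ which are zero near $\overline U$, and we set $\Omega_i=dq_0\wedge\theta_i$.
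By Proposition \ref{normals}, Lemma \ref{cone} and Baire's theorem, one of the cones $K(U,J)$ contains a non-empty open subset of
$E(c)^\perp=\R\times\{0\}\times\R^{d-1-k}$. Changing the sign of $q_0$ if necessary, we can apply Proposition \ref{closed} with $\omega=0$.
\end{proof}

The rest of the paper is devoted to the proof of Proposition \ref{closed}. Let $n$ be a large integer, and set
$$
L=n^{1-1/k},\quad\text{so that}\quad L^k=n^{k-1}.
$$
The constants $C$ do not depend on $n$. For a prime $m\in[n,2n]$ and $a\in\Z^k$, let $\rho(m,a)$ be the number of residues $j\in\Z/m\Z$ such that
$ja\equiv r\pmod m$ for some $r\in\Z^k$ with $|r|_\infty\leq L$. It counts the very good rational approximations of $a/m$.

\begin{lem}\label{arith}
For each prime $m\in[n,2n]$, at least $L^k/2$ vectors $a\in\Z^k$ satisfy
\begin{equation}\label{good}
|a-m\omega|_\infty\leq L\quad\text{and}\quad\rho(m,a)\leq C\log n.
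\end{equation}
\end{lem}

\begin{proof}
We have $4L<m$ for large $n$. The first condition defines a product $I_1\times\dots\times I_k$ of intervals of integers, with $L\leq\#I_i\leq2L+1$.
By Markov's inequality, it is enough to prove that the sum of $\rho(m,a)-1$ over this product is at most $CL^k\log n$.

For a non-zero residue $j$, let $\nu_i(j)$ be the number of pairs $(a,r)\in I_i\times\Z$ with $|r|\leq L$ and $ja\equiv r$.
Let $\nu(j)$ be the number of pairs of integers $(a,r)$ with $0<|a|,|r|\leq2L$ and $ja\equiv r$.
Subtracting one solution from the others, we see that $\nu_i(j)\leq1+\nu(j)$. Separating the cases $\nu(j)=0$ and $\nu(j)\geq1$, we obtain
$$
\sum_a(\rho(m,a)-1)=\sum_{j\neq0}\prod_{i=1}^k\nu_i(j)\leq\sum_{j\neq0}\nu_1(j)+2^k\sum_{j\neq0}\nu(j)^k.
$$
A pair $(a,r)$ with $a\not\equiv0$ determines $j$, and $I_1$ contains at most one multiple of $m$.
The first sum on the right is thus at most $(2L+1)^2+m\leq CL^k$, since $k\geq2$.

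The second sum counts families $(a_i,r_i)_{1\leq i\leq k}$ of pairs with $0<|a_i|,|r_i|\leq2L$ which determine the same $j$.
At the cost of a factor $k$, we assume that $|a_i|\leq|a_1|$ for all $i$. Fix $(a_1,r_1)$, and let $l$ be its greatest common divisor.
For $i\geq2$, the integer $r_1a_i-a_1r_i$ is a multiple of $ml$ of absolute value at most $8L^2$, so it takes at most $1+16L^2/(ml)$ values.
Each value determines $a_i$ modulo $a_1/l$, which leaves at most $3l$ choices for $a_i$, and then determines $r_i$.
There are thus at most $3l+48L^2/n$ possibilities for $(a_i,r_i)$.
At most $(4L/l)^2$ pairs $(a_1,r_1)$ have greatest common divisor $l$, hence
\begin{align*}
\sum_{j\neq0}\nu(j)^k&\leq C\sum_{1\leq l\leq2L}\frac{L^2}{l^2}\Big(l+\frac{L^2}n\Big)^{k-1}\\
&\leq CL^2\sum_{1\leq l\leq2L}l^{k-3}+C\frac{L^{2k}}{n^{k-1}}\leq CL^k\log n.\qedhere
\end{align*}
\end{proof}

Let $Z_n$ now be the set of vectors $z=(m,a,b)\in\Z^d$ such that $m\in[n,2n]$ is prime, $a$ satisfies (\ref{good}), and $b/m\in B$.
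By Chebyshev's estimate on primes,
\begin{equation}\label{many}
\#Z_n\geq\frac1C\cdot\frac n{\log n}\cdot n^{k-1}\cdot n^{d-1-k}=\frac{n^{d-1}}{C\log n}.
\end{equation}
For $z\in Z_n$, we choose a shortest closed curve in the homology class $z$. It lifts to an orbit $\gamma_z$ such that
$$
\gamma_z(t+\ell_z)=\gamma_z(t)+z,\qquad n/C\leq\ell_z\leq Cn,
$$
and whose restriction to $[0,\ell_z]$ is a minimizing segment. Applying (\ref{outside}) with $h=(1,\omega,b/m)$ and $\lambda=m$, we get
\begin{equation}\label{rare}
\mathrm{Leb}\{t\in[0,\ell_z]:\ \gamma_z(t)\notin U\}\leq CL.
\end{equation}
We say that $(\tau,w)\in\R\times\Z^d$ is a \emph{$\delta$-period} of $\gamma_z$ if the function
$$
\xi(t)=\gamma_z(t+\tau)-\gamma_z(t)-w
$$
satisfies $|\xi|\leq\delta$. Since $\xi$ is $\ell_z$-periodic, it is enough to check this on an interval of length $\ell_z$.

\begin{lem}\label{period}
There exists $\delta\in\,]0,1/4[$, independent of $n$, with the following property.
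If $z=(m,a,b)\in Z_n$, and if $(\tau,w)$ is a $\delta$-period of $\gamma_z$ with $w=(m',a',b')$, then
$$
\Big|w-\frac{m'}mz\Big|<\frac12,\qquad\Big|\tau-\frac{m'}m\ell_z\Big|<\frac12,\qquad|ma'-m'a|_\infty\leq L.
$$
\end{lem}

The last inequality is the main point: the first one alone would bound $|ma'-m'a|_\infty$ by $n$ instead of $L$.

\begin{proof}
We write $\gamma=\gamma_z$ and $\ell=\ell_z$. The mean value of $\xi$ is $(\tau/\ell)z-w$, so this vector has norm at most $\delta$.
Its first coordinate gives $|\tau/\ell-m'/m|\leq\delta/m$. Since $|z|/m$ and $\ell/m$ are bounded, the first two inequalities hold for small $\delta$.

Consider the map
$$
\Psi(t,\lambda)=\gamma(t-\lambda\tau)+\lambda\,\xi(t-\lambda\tau),\qquad(t,\lambda)\in\R\times[0,1].
$$
It satisfies $\Psi(t+\ell,\lambda)=\Psi(t,\lambda)+z$ and $\Psi(t,1)=\Psi(t,0)-w$.
It thus induces a Lipschitz map from a two-dimensional torus to $\T$, which sends the generators of the homology to $z$ and $-w$.
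The integral of $\Omega_i$ on this cycle is $\pm(ma_i'-m'a_i)$. With the variable $s=t-\lambda\tau$, this reads
$$
|ma'_i-m'a_i|=\Big|\int_0^1\!\!\int_0^\ell(\Omega_i)_{\gamma(s)+\lambda\xi(s)}\big(\dot\gamma(s)+\lambda\dot\xi(s),\xi(s)\big)\,ds\,d\lambda\Big|.
$$
The vector $\dot\gamma+\lambda\dot\xi$ is a convex combination of two velocities, so the integrand is bounded by $C\delta$.
For small $\delta$, the form $\Omega_i$ is zero at distance at most $\delta$ from $U$, and the integrand vanishes whenever $\gamma(s)\in U$.
By (\ref{rare}), the integral is at most $C\delta L$ in absolute value, which is less than $L$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{closed}]
Take $T=Cn$ such that $T\geq2\ell_z$ for all $z\in Z_n$. We consider the orbits $t\mapsto\gamma_z(s+t)$, indexed by the pairs $(z,s)$ with $z\in Z_n$
and $s\in\Z\cap[0,\ell_z]$. By (\ref{many}), there are at least $n^d/(C\log n)$ pairs.
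Let $Y$ be a non-empty set of pairs whose orbits stay within distance $\delta/2$ of each other on $[0,T]$. We claim that $\#Y\leq C\log^2n$.

Fix $(z,s)\in Y$, with $z=(m,a,b)$, and let $(z',s')\in Y$, with $z'=(m',a',b')$.
For $t\in[0,\ell_z]$, we apply (\ref{lift}) at the times $t$ and $t+\ell_{z'}$, and obtain
$$
|\gamma_z(s+t+\ell_{z'})-\gamma_z(s+t)-z'|\leq\delta.
$$
In other words, $(\ell_{z'},z')$ is a $\delta$-period of $\gamma_z$.
By Lemma \ref{period}, the residue of $m'$ modulo $m$ is one of those counted by $\rho(m,a)$, and $m'$ determines $z'$.
Since $m'\in[n,2n]$, at most $2\rho(m,a)\leq C\log n$ classes $z'$ appear in $Y$.

We now count the pairs of $Y$ with a given class, which we call $z$ again. Fix $(z,s)\in Y$.
For each $(z,s')\in Y$, (\ref{lift}) provides a $\delta$-period $(s'-s,w)$ of $\gamma_z$. Let $m'$ be the first coordinate of $w$.
By Lemma \ref{period}, $m'$ determines the integer $s'-s$, and the residue of $m'$ is counted by $\rho(m,a)$.
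The same lemma gives $|m'|\leq2m$, because $|s'-s|\leq\ell_z$. So $s'$ takes at most $5\rho(m,a)\leq C\log n$ values, which proves the claim.

By Property \ref{count}, we have $G_T(\delta/4)\geq n^d/(C\log^3n)$ for all large $n$. The proposition follows, since $G_T$ is non-decreasing in $T$.
\end{proof}

\begin{thebibliography}{99}
\begin{small}

\bibitem{Ba} S. M. Bates, \emph{Toward a precise smoothness hypothesis in Sard's theorem}, Proc. Amer. Math. Soc. 117 (1993).

\bibitem{Be07} P. Bernard, \emph{Existence of $C^{1,1}$ critical sub-solutions of the Hamilton--Jacobi equation on compact manifolds}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\bibitem{Be10} P. Bernard, \emph{On the Conley decomposition of Mather sets}, Rev. Mat. Iberoam. 26 (2010).

\bibitem{BL} P. Bernard, C. Labrousse, \emph{An entropic characterization of the flat metrics on the two torus}, arXiv:1406.0794.

\bibitem{Bu} D. Burago, \emph{Periodic metrics}, Adv. Soviet Math. 9 (1992).

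\bibitem{BI} D. Burago, S. Ivanov, \emph{Riemannian tori without conjugate points are flat}, Geom. Funct. Anal. 4 (1994).

\bibitem{BIK} D. Burago, S. Ivanov, B. Kleiner, \emph{On the structure of the stable norm of periodic metrics}, Math. Res. Lett. 4 (1997).

\bibitem{CDI} G. Contreras, J. Delgado, R. Iturriaga, \emph{Lagrangian flows: the dynamics of globally minimizing orbits II}, Bol. Soc. Brasil. Mat. 28 (1997).

\bibitem{Fa} A. Fathi, \emph{Weak KAM theorem in Lagrangian dynamics}, lecture notes.

\bibitem{FFR} A. Fathi, A. Figalli, L. Rifford, \emph{On the Hausdorff dimension of the Mather quotient}, Comm. Pure Appl. Math. 62 (2009).

\bibitem{FS} A. Fathi, A. Siconolfi, \emph{Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation}, Invent. Math. 155 (2004).

\bibitem{HR} C. R. Hobby, J. R. Rice, \emph{A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. 16 (1965).

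\bibitem{La} C. Labrousse, \emph{Polynomial growth of the volume of balls for zero-entropy geodesic systems}, Nonlinearity 25 (2012).

\bibitem{Lb} C. Labrousse, \emph{Flat metrics are strict local minimizers for the polynomial entropy}, Regul. Chaotic Dyn. 17 (2012).

\bibitem{LM} C. Labrousse, J.-P. Marco, \emph{Polynomial entropies for Bott integrable Hamiltonian systems}, Regul. Chaotic Dyn. 19 (2014).

\bibitem{Mar} J.-P. Marco, \emph{Polynomial entropies and integrable Hamiltonian systems}, Regul. Chaotic Dyn. 18 (2013).

\bibitem{Mas03} D. Massart, \emph{On Aubry sets and Mather's action functional}, Israel J. Math. 134 (2003).

\bibitem{Mas09} D. Massart, \emph{Vertices of Mather's beta function, II}, Ergodic Theory Dynam. Systems 29 (2009).

\bibitem{Mat91} J. N. Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. 207 (1991).

\bibitem{Mat04} J. N. Mather, \emph{Examples of Aubry sets}, Ergodic Theory Dynam. Systems 24 (2004).

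\end{small}
\end{thebibliography}

\end{document}
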